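# Small gaps between zeros of two $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how close the zeros of an automorphic $L$-function come to those of a Dirichlet $L$-function. The known correlations detect distances down to one half of the mean spacing. Under the Generalized Riemann Hypothesis we reach one third, in every degree and for a positive proportion of the zeros. The method also shows that the normalized differences of zeros of the Riemann zeta-function meet every distant interval of length greater than $2/3$.

## 1. Introduction

Let $\chi$ be a primitive character modulo $q\ge1$. Let $\Pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}_d$ over $\mathbb Q$ with central character of finite order. For $d=1$, $\Pi$ is again a primitive Dirichlet character. We write $\gamma_\chi$ and $\gamma_\Pi$ for the ordinates of the nontrivial zeros of $L(s,\chi)$ and $L(s,\Pi)$, counted with multiplicity, and put
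$$
\mu_{\chi,\Pi}=\liminf_{\gamma_\Pi\to\infty}\ \min_{\gamma_\chi}\frac{|\gamma_\chi-\gamma_\Pi|}{2\pi/\log\gamma_\Pi}.
$$
If $\Pi\ne\chi$, the two sets of zeros are expected to be statistically independent, so that $\mu_{\chi,\Pi}=0$. In this paper GRH means the Riemann Hypothesis for all Dirichlet $L$-functions and all Dirichlet twists of $L(s,\Pi)$.

Following Montgomery [12], Murty and Zaharescu [14] and Liu and Ye [11] studied correlations between zeros of distinct $L$-functions. Under suitable hypotheses, the normalized differences behave like Lebesgue measure against test functions with Fourier transform supported in $(-1,1)$. Such a function can have positive integral and be nonpositive outside $(-c,c)$ precisely when $c>1/2$; compare Hughes and Rudnick [9]. This approach therefore gives $\mu_{\chi,\Pi}\le1/2$, and we know of no better bound in the literature. For $\zeta$ alone, the same argument finds differences of zeros in distant intervals of normalized length greater than $1$; see Gallagher [7] and Carneiro, Chandee, Littmann and Milinovich [2].

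Much more work has been done on consecutive zeros of a single function. The method of Montgomery and Odlyzko [13] and its refinements culminated in the normalized gap $1/2$, obtained under RH by Bondarenko and Heap [1]; see also [6]. Applied to $L(s,\chi)L(s,\Pi)$, however, such arguments do not tell us to which factors two close zeros belong.

We instead detect sign changes of one function across the zeros of the other.

**Theorem 1.** *Assume GRH and let $\Pi\ne\chi$. Fix $c>1/3$ and $A\in\mathbb R$. For all large $T$ there are $\gg T\log T$ ordinates $\gamma_\Pi\in[T,2T]$ for which $L(s,\chi)$ has a zero of odd order satisfying*
$$
\Big|(\gamma_\chi-\gamma_\Pi)\frac{\log T}{2\pi}-A\Big|<c .
$$
*In particular, $\mu_{\chi,\Pi}\le1/3$.*

**Theorem 2.** *Assume GRH and let $c>1/3$. The conclusion about ordinates in Theorem 1 also holds for $\Pi=\chi$, provided that $|A|\ge A_0(c,\chi)$.*

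We do not prove the conjecture $\mu_{\chi,\Pi}=0$. The next natural barrier is $1/4$. Under the Alternative Hypothesis the normalized differences of zeta zeros concentrate on $\frac12\mathbb Z$, so Theorem 2 with any $c<1/4$ would refute it.

## 2. Overview of the method

Fix $0<c<1/2$, $0<\theta<1/2$ and $A\in\mathbb R$, and put
$$
\mathscr L=\log T,\qquad u=2\pi c,\qquad h=\frac u{\mathscr L},\qquad \alpha=\frac{2\pi A}{\mathscr L},\qquad y=T^\theta .
$$
We take $T$ so large that $|\alpha|\le1$. Implied constants may depend on all fixed data except $A$.

Write $L(s,\chi)=X(s)L(1-s,\bar\chi)$, and fix a branch of $X(s)^{-1/2}$ in the upper half-plane. Hardy's function $Z(t)=X(\frac12+it)^{-1/2}L(\frac12+it,\chi)$ is real. We consider
$$
f(t)=Z(t+h)Z(t-h)\,|R(\tfrac12+it)|^2
$$
for a resonator $R$. If $f(t)<0$, then $Z$ has a zero of odd order within $h$ of $t$. Our aim is to show that $f(\gamma_\Pi+\alpha)$ is negative on average.

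Bondarenko and Heap [1] apply a Möbius resonator to a quotient of shifted zeta-functions. We use the product because it has no poles, and so it can be summed over the zeros of a second function. We evaluate that sum by the technique of Conrey, Ghosh and Gonek [4, 5]. The function $L(s,\Pi)$ enters only through its logarithmic derivative, so the permitted length of $R$ does not decrease with $d$.

Call a smooth real function $g$ on $\mathbb R$ *admissible* if it is supported in $[0,1]$ and, for every $B$,
$$
\tilde g(z):=\int g(x)e^{-zx}\,dx\ll_B\exp(-|z|^{7/8})\qquad(\Re z\ge-B).
$$
Let $Q$ be $q$ times the conductor of $\Pi$. For admissible $g$ we take
$$
R(s)=\sum_{n\le y}\frac{r(n)}{n^s},\qquad r(n)=\mathbf 1_{(n,Q)=1}\,\mu(n)\chi(n)\,g\Big(\theta-\frac{\log n}{\mathscr L}\Big).
$$
Finally, let $\eta=(\frac12-\theta)/10$, $\Delta=T^{1-\eta}$ and $T\le T_0\le2T$. Put $\Phi(t)=e^{-(t-T_0)^2/\Delta^2}$, so that $\widehat\Phi(0)=\sqrt\pi\,\Delta$.

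**Theorem 3.** *Assume GRH. If $\Pi=\chi$, suppose that $|A|\ge1$. Then, uniformly in $T_0$,*
$$
\sum_{T/2\le\gamma_\Pi\le3T}f(\gamma_\Pi+\alpha)\Phi(\gamma_\Pi+\alpha)=\widehat\Phi(0)\frac{d\mathscr L}{2\pi}\Big(C\mathcal M_g+O\Big(\frac{\mathbf 1_{\Pi=\chi}}{1+|A|}\Big)+o(1)\Big),
$$
*where $C=\dfrac{\phi(q)Q}{q\phi(Q)}$ and*
$$
\mathcal M_g=g(\theta)^2\cos u+\frac{\sin u}{u}\int_0^\theta\big(g'(x)^2-u^2g(x)^2\big)\,dx .
$$

**Theorem 4.** *Under GRH, $\sum_{T\le\gamma_\Pi\le2T}f(\gamma_\Pi+\alpha)^2\ll T\mathscr L$.*

These two estimates give the results of Section 1.

*Proof of Theorems 1 and 2.* We may assume that $1/3<c<1/2$. Choose $\theta<1/2$ with $u(1+\theta)>\pi$. For $g_0(x)=\sin(ux)\mathbf 1_{[0,3/4]}(x)$ we have
$$
\mathcal M_{g_0}=\sin^2(u\theta)\cos u+\sin u\,\sin(u\theta)\cos(u\theta)=\sin(u\theta)\sin\big(u(1+\theta)\big)<0 .
$$

To smooth $g_0$, let $\varrho$ be the convolution of the uniform probability densities on $[0,\delta j^{-9/8}]$, $j\ge1$. Its Laplace transform is $\ll_B\prod_j\min(1,2j^{9/8}/\delta|z|)$ for $\Re z\ge-B$, and this is $\ll\exp(-c_\delta|z|^{8/9})$. Hence $g=g_0*\varrho$ is admissible for small $\delta$. As $\delta\to0$, we have $g\to g_0$ uniformly on $[0,\theta]$ and $g'\to g_0'$ in $L^2[0,\theta]$. Fix $\delta$ with $\mathcal M_g<0$.

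Integrate Theorem 3 over $5T/4\le T_0\le7T/4$, taking $|A|$ large if $\Pi=\chi$. The zeros outside $[T,2T]$ contribute negligibly, and we obtain
$$
\sum_{T\le\gamma_\Pi\le2T}\max\big(0,-f(\gamma_\Pi+\alpha)\big)\gg T\mathscr L .
$$
By Theorem 4 and the Cauchy–Schwarz inequality, $f(\gamma_\Pi+\alpha)<0$ for $\gg T\mathscr L$ of these ordinates. ∎

*Remark.* The threshold is $c=1/(2+2\theta)$. Reaching $1/4$ in this way would require Theorem 3 for every $\theta<1$.

## 3. Asymptotic formula and upper bound for $J(D)$

From now on we assume GRH. We use the following standard facts; see [10, Chapter 5] and [15].

* Write $\frac{L'}{L}(s,\Pi)=-\sum\Lambda_\Pi(n)n^{-s}$. The series converges absolutely for $\Re s>1$. There is $\vartheta=\vartheta(d)<1/2$ with $|\Lambda_\Pi(n)|\le d\Lambda(n)n^\vartheta$, and the same bound holds for all twists of $\Pi$.
* Rankin–Selberg theory gives $\sum_{n\le x}|\Lambda_\Pi(n)|^2/n\ll\log^2x$.
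* If $\psi$ is a character modulo $K$ and $\Re s\ge\frac12+\varepsilon$, then $L(s,\psi)^{\pm1}$ and $\frac{L'}L(s,\Pi\otimes\psi)$ are $\ll(K(|s|+2))^\varepsilon$, away from a possible pole at $s=1$.

In particular, $f(t)\ll T^\varepsilon$ for $t\asymp T$.

Put $\Omega(s)=\Phi(-i(s-\frac12))$, $\bar R(s)=\overline{R(\bar s)}$ and
$$
Y(s)=\frac{\tau(\bar\chi)}q\Big(\frac q{2\pi}\Big)^s\Gamma(s)e^{-\pi is/2},
$$
where $\tau$ denotes the Gauss sum. Let $D(s)$ be either $1$ or $D_\Pi(s)=\frac{L'}L(s-i\alpha,\Pi)$, and define
$$
J(D)=\frac1{2\pi i}\int_{(2)}D(s)Y(s)L(s+ih,\chi)L(s-ih,\chi)R(s)\bar R(1-s)\Omega(s)\,ds .
$$

**Proposition 1.** *We have $J(1)=\frac{1}{2\pi}\widehat\Phi(0)\,(C\mathcal M_g+o(1))$.*

**Proposition 2.** *Under the hypotheses of Theorem 3, $J(D_\Pi)\ll\Delta\big(1+\mathbf 1_{\Pi=\chi}\mathscr L/(1+|A|)\big)$.*

Proposition 1 is a form of the mollified second moment in Levinson's method (see Conrey [3]). We prove both propositions in Section 5 by one calculation.

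*Proof of Theorem 3.* The function
$$
F(s)=X(s+ih)^{-1/2}X(s-ih)^{-1/2}L(s+ih,\chi)L(s-ih,\chi)R(s)\bar R(1-s)
$$
is holomorphic for $\Im s>1$, and $F(\frac12+it)=f(t)$. Let $\Lambda(s,\Pi)$ be the completed $L$-function. Integrate $\frac{\Lambda'}\Lambda(s-i\alpha,\Pi)F(s)\Omega(s)$ around a rectangle with vertical sides $\Re s=-1$ and $\Re s=2$. Take the horizontal sides near heights $T/2$ and $3T$, at distance $\gg1/\mathscr L$ from the poles. They contribute negligibly.

Both $F$ and $\Omega$ are real on the critical line, and $\frac{\Lambda'}\Lambda(1-\bar s,\Pi)=-\overline{\frac{\Lambda'}\Lambda(s,\Pi)}$. The sum in Theorem 3 is therefore
$$
2\Re\,\frac1{2\pi i}\int_{2+iT/2}^{2+3iT}\frac{\Lambda'}\Lambda(s-i\alpha,\Pi)F(s)\Omega(s)\,ds+O(1).
$$
Move the part coming from the conductor and the gamma factors to the critical line. By Stirling's formula it equals
$$
\frac{d\log T_0+c_\Pi}{2\pi}\int_{T/2}^{3T}f(t)\Phi(t)\,dt+O(\Delta T^{\varepsilon-\eta}),
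$$
where $c_\Pi$ is a constant.

For $\Im s\asymp T$ we have $X(s+ih)^{-1/2}X(s-ih)^{-1/2}=Y(s)(1+O(1/T))$. Make this replacement on the line $\Re s=\frac12+\varepsilon$, where it costs $O(T^{O(\varepsilon)})$. The sum becomes
$$
(d\mathscr L+O(1))\,\Re J(1)+2\Re J(D_\Pi)+O(\Delta),
$$
and the two propositions finish the proof. ∎

## 4. A summation formula for $J(D)$

Write $e(x)=e^{2\pi ix}$ and
$$
D(s)L(s+ih,\chi)L(s-ih,\chi)R(s)=\sum_m a(m)m^{-s}.
$$

**Lemma 4.1.** *We have*
$$
J(D)=\frac{\tau(\bar\chi)}q\sum_{k\le y}\frac{\overline{r(k)}}k\sum_m a(m)\,e\Big(\!-\frac m{qk}\Big)\Phi\Big(\frac{2\pi m}{qk}\Big)+O(yT^{5\eta}).
$$

*Proof.* For $x>0$ put
$$
I(x)=\frac1{2\pi i}\int_{(2)}\Gamma(s)e^{-\pi is/2}x^{-s}\Omega(s)\,ds .
$$
With $W(v)=\frac\Delta{2\sqrt\pi}e^{iT_0v-\Delta^2v^2/4}$, we have $\Phi(t)=\int W(v)e^{-itv}dv$ and $\Omega(s)=\int W(v)e^{(1/2-s)v}dv$. Apply the Mellin formula for $e^{-\xi}$ with $\Re\xi>0$, and let $\xi\to ix$. This gives
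$$
I(x)=\int W(v)e^{v/2}\exp(-ixe^v)\,dv=e^{-ix}\Phi(x)+O\Big(\frac1\Delta+\frac x{\Delta^2}\Big).
$$
For $x\le T^{1+\eta}$ the error is $O(T^{3\eta-1})$. For larger $x$, moving the line of integration to the right shows that $I(x)\ll x^{-10}$, and $\Phi(x)$ obeys the same bound.

Now expand the Dirichlet series in $J(D)$ and take $x=2\pi m/qk$. The lemma follows from $\sum_{m\le M}|a(m)|\ll M^{1+\varepsilon}$. ∎

The Mellin transform $\check\Phi(s)=\int_0^\infty\Phi(x)x^{s-1}dx$ satisfies
$$
\check\Phi(\sigma+it)\ll_B\frac{\Delta T^{\sigma-1}}{(1+|t|T^{-\eta})^{B}},\qquad \check\Phi(1+i\beta)=\widehat\Phi(0)\,T_0^{i\beta}\big(1+O(T^{-\eta})\big) \tag{4.1}
$$
for $\frac12\le\sigma\le2$ and $|\beta|\le1$.

On the line $\Re z=1/\mathscr L$, put $d\nu(z)=\frac1{2\pi i}\mathscr L\,\tilde g(\mathscr Lz)\,y^z\,dz$. Laplace inversion gives
$$
g\Big(\theta-\frac{\log n}{\mathscr L}\Big)=\int n^{-z}\,d\nu(z),\qquad \int|\mathscr Lz|^B\,|d\nu(z)|\ll_B1. \tag{4.2}
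$$
A superscript $Q$ will mean that the Euler factors at primes dividing $Q$ are omitted. Define a multiplicative function $b$ and a sequence $a_z$ by
$$
\sum_m\frac{b(m)}{m^s}=\frac{\zeta(s+ih)\zeta(s-ih)}{\zeta^Q(s+z)},\qquad \sum_m\frac{a_z(m)}{m^s}=D(s)\sum_m\frac{b(m)\chi(m)}{m^s}.
$$
Then $|b(m)|\le d_3(m)$ and $a(m)=\int a_z(m)\,d\nu(z)$.

## 5. Calculations for $J(D)$

### 5.1. Passage to multiplicative characters

Let $k$ be squarefree and coprime to $Q$, and put $K=qk$. For every $m$,
$$
e(-m/K)=\sum_{\psi\bmod K}e_\psi(m),\qquad e_\psi(m)=\frac1{\phi(K)}\sum_{n\bmod K}\psi(n)\,e(-nm/K).
$$
By Parseval's identity, $\sum_\psi|e_\psi(m)|\le\sqrt K$.

Write $m=lm'$ with $l\mid K^\infty$ and $(m',K)=1$. Then $e_\psi(m)=e_\psi(l)\bar\psi(m')$. If $D=1$, then $a_z=b\chi$ is multiplicative. If $D=D_\Pi$, then
$$
a_z(lm')=a_z(l)\,(b\chi)(m')+(b\chi)(l)\,a_z(m'). \tag{5.1}
$$
In either case,
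$$
\sum_{l\mid K^\infty}(|a_z(l)|+|b(l)|)\,l^{-1/2}\ll K^\varepsilon,
$$
because $\vartheta<1/2$. The sums over $m'$ produce the function
$$
\frac{L(s+ih,\chi\bar\psi)L(s-ih,\chi\bar\psi)}{L^Q(s+z,\chi\bar\psi)}.
$$
For the last term of (5.1) it is multiplied by $\frac{L'}L(s-i\alpha,\Pi\otimes\bar\psi)+O(\log2K)$, where the error comes from the primes dividing $KQ$ and is holomorphic.

Consequently $\sum_m a_z(m)e(-m/K)m^{-s}$ continues meromorphically to $\Re s>\frac12$. On the line $\Re s=\frac12+\varepsilon$ it is $\ll K^{1/2}(K(2+|s|+|z|))^\varepsilon$.

Apply Mellin inversion in Lemma 4.1 and move to that line. By (4.1) and (4.2), the new integrals contribute
$$
\ll T^{O(\varepsilon)}\sum_{k\le y}\frac1k\,k^{1/2}(kT)^{1/2}\ll yT^{1/2+O(\varepsilon)}=o(\Delta).
$$
This is where we need $\theta<1/2$. The poles crossed are simple and of two kinds.

1. The points $s=1\pm ih$, when $\psi$ is induced by $\chi$.
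2. The point $s=1+i\alpha$, when $D=D_\Pi$, $d=1$ and $\psi$ is induced by $\Pi$. Since $(k,Q)=1$, this requires the conductor of $\Pi$ to divide $q$.

If $\Pi=\chi$, the three points are distinct because $|\alpha|\ge2h$.

In both cases $\psi$ is induced by a character $\xi$ modulo $q$. By the Chinese remainder theorem,
$$
e_\psi(m)=\frac{\xi(-k)\tau(\xi)}{\phi(q)}\,\bar\xi(m)\prod_{p\mid k}\frac{p\mathbf 1_{p\mid m}-1}{p-1}
$$
when $(m,q)=1$. If $\xi=\chi$, this holds for every $m$, since $\chi$ is primitive. If $\xi\ne\chi$, the terms with $(m,q)>1$ have $(b\chi)(l)=0$ in (5.1), so they give no pole.

Put $\kappa=\chi\bar\xi$ and
$$
S_k(s)=\sum_m\frac{a_z(m)\bar\xi(m)}{m^s}\prod_{p\mid k}\frac{p\mathbf 1_{p\mid m}-1}{p-1}.
$$
Using (4.2) for $r(k)$ as well, we find that a pole at $1+i\beta$ contributes
$$
\frac{\xi(-1)\tau(\bar\chi)\tau(\xi)}{q\,\phi(q)}\Big(\frac q{2\pi}\Big)^{1+i\beta}\check\Phi(1+i\beta)\iint\mathcal R_\beta(z,w)\,d\nu(z)\,d\nu(w) \tag{5.2}
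$$
to $J(D)$, where
$$
\mathcal R_\beta(z,w)=\sum_{(k,Q)=1}\mu(k)\bar\kappa(k)\,k^{i\beta-w}\operatorname*{Res}_{s=1+i\beta}S_k(s).
$$
The formulas below show that this series converges absolutely.

### 5.2. The Euler products

Let
$$
G(s)=\sum_m\frac{b(m)\kappa(m)}{m^s}=\prod_pG_p(s),\qquad \lambda(k)=\prod_{p\mid k}\Big(1-\frac p{(p-1)G_p(s)}\Big).
$$
Comparing Euler factors gives
$$
S_k(s)=G(s)\lambda(k)\qquad(D=1). \tag{5.3}
$$
Next put $H_p(s)=-\sum_{j\ge1}\Lambda_\Pi(p^j)\bar\xi(p^j)p^{-j(s-i\alpha)}$ and $H=\sum_pH_p$. Replace $G_p$ by $G_pe^{\epsilon H_p}$ in (5.3) and differentiate at $\epsilon=0$. This gives
$$
S_k(s)=G(s)\Big(H(s)\lambda(k)+\sum_{p\mid k}(1-\lambda(p))H_p(s)\lambda(k/p)\Big)\qquad(D=D_\Pi). \tag{5.4}
$$

At $s=1+i\beta$ and for $p\nmid Q$, we have
$$
\lambda(p)=\frac{\kappa(p)}{p^{1+i\beta}}\big(p^{ih}+p^{-ih}-p^{-z}\big)-\frac1p+O(p^{-2}).
$$
Hence
$$
E:=\prod_{p\nmid Q}\big(1-\bar\kappa(p)p^{i\beta-w}\lambda(p)\big)=\frac{\zeta^Q(1+z+w)\,L^Q(1+w-i\beta,\bar\kappa)}{\zeta^Q(1+w+ih)\,\zeta^Q(1+w-ih)}\prod_{p\nmid Q}\mathcal A_p, \tag{5.5}
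$$
where $\mathcal A_p=1+O(p^{-2})$ uniformly. If $\kappa$ is principal and $z=w=h=\beta=0$, then $\lambda(p)=0$ and $\mathcal A_p=1$.

We write $\lesssim$ for an estimate that holds up to a fixed power of $|\mathscr Lz|\,|\mathscr Lw|$. By (4.2), such factors do not affect the double integral in (5.2). Each factor in the numerator of (5.5) is $O(\mathscr L)$. Also $1/\zeta(1+s)\ll|s|$ for $\Re s\ge0$. Therefore
$$
E\lesssim1. \tag{5.6}
$$
The same bound holds for the product $E^{(p)}$ in which the factor at $p$ is left out.

For principal $\kappa$ and $\beta=\pm h$, we have
$$
\operatorname*{Res}_{s=1+i\beta}G(s)=\frac{\phi(q)}q\,\frac{L(1+2i\beta,\kappa)}{\zeta^Q(1+z+i\beta)}\lesssim1. \tag{5.7}
$$

### 5.3. Proof of Proposition 1

Only the poles $1\pm ih$ occur, and $\mathcal R_\beta=E\operatorname{Res}G$. When $\mathscr Lz$ and $\mathscr Lw$ are bounded, (5.5) and (5.7) give
$$
\mathcal R_\beta(z,w)=(1+o(1))\,\frac{\phi(q)^2Q}{q^2\phi(Q)}\cdot\frac{(z+i\beta)(w+i\beta)}{2i\beta\,(z+w)} .
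$$
By (5.6), (5.7) and dominated convergence, we may insert this in (5.2). For $\beta=\pm h$, the factor in front of the double integral there is
$$
(1+o(1))\,\frac q{\phi(q)}\,\frac{\widehat\Phi(0)}{2\pi}\,e^{\pm iu}.
$$

Since $y^{z+w}/(z+w)=\mathscr L\int_{-\infty}^\theta T^{x(z+w)}dx$, Laplace inversion gives
$$
\iint\frac{(z\pm ih)(w\pm ih)}{\pm2ih\,(z+w)}\,d\nu(z)\,d\nu(w)=\frac1{\pm2iu}\int_0^\theta\big(g'(x)\pm iug(x)\big)^2dx .
$$
The right side equals
$$
\frac{g(\theta)^2}2\pm\frac1{2iu}\int_0^\theta\big(g'(x)^2-u^2g(x)^2\big)\,dx.
$$
Multiplying by $e^{\pm iu}$ and adding the two signs, we obtain $\mathcal M_g$. ∎

### 5.4. Proof of Proposition 2

The factor in front of the double integral in (5.2) is $O(\Delta)$. It is therefore enough to prove that $\mathcal R_\beta\lesssim1$ if $\Pi\ne\chi$, and that $\mathcal R_\beta\lesssim1/|\alpha|$ if $\Pi=\chi$.

For a pole $s=1+i\beta$ of the first kind, (5.4) gives
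$$
\mathcal R_\beta=\operatorname{Res}G\cdot\Big(H(s)E-\sum_{p\nmid Q}p^{i\beta-w}(1-\lambda(p))H_p(s)E^{(p)}\Big).
$$
For all large $p$, we have $(1-\lambda(p))E^{(p)}=E\,(1+O(1/p))$. Since $\vartheta<1/2$, we also have
$$
\sum_p\frac{|H_p(s)|}p\ll1,\qquad \sum_pp^{i\beta-w}H_p(s)=H(1+w)+O(1).
$$
Together with (5.6) and (5.7), this shows that
$$
\mathcal R_\beta\lesssim1+|H(1+i\beta)|+|H(1+w)|.
$$
Here $H(s)=\frac{L'}L(s-i\alpha,\Pi\otimes\bar\chi)+O(1)$. If $\Pi\ne\chi$, this function has no pole in $\Re s\ge1$, so $\mathcal R_\beta\lesssim1$.

If $\Pi=\chi$, the pole of $H$ adds $|\beta-\alpha|^{-1}+|w-i\alpha|^{-1}$. The first term is at most $2/|\alpha|$. For the second, $\mathscr L|w-i\alpha|\ge1$ implies $|\alpha|\le|w-i\alpha|(1+\mathscr L|w|)$. Thus $\mathcal R_\beta\lesssim1/|\alpha|$.

For the pole of the second kind, $H$ has residue $-1$, and so $\mathcal R_\alpha=-G(1+i\alpha)E$. If $\Pi\ne\chi$, then $\kappa$ is not principal and $G(1+i\alpha)\lesssim1$. If $\Pi=\chi$, then
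$$
G(1+i\alpha)\ll\frac{|z+i\alpha|}{\alpha^2}\lesssim\frac1{|\alpha|}.
$$
Now (5.6) completes the proof. ∎

## 6. Completion of the proof of Theorem 4

We bound a high moment of $L\cdot R$ by letting the length of a sum over primes depend on $t$. This device comes from the work of Soundararajan [16] and Harper [8].

### 6.1. Selberg's approximation

Let $L(s)$ be $L(s,\chi)$ or $L(s,\Pi)$, with $\frac{L'}L(s)=-\sum\Lambda_L(n)n^{-s}$. Suppose that $\Im s\asymp T$ and $\Re s=\frac12+a/\mathscr L$, where $1\le a\le\mathscr L/2$. Put $x=T^{1/a}$, $\omega_x(n)=\min(1,\log(x^2/n)/\log x)$, and
$$
U=\frac1{\log x}\sum_{n\le x^2}\frac{\Lambda_L(n)\omega_x(n)}{n^s},\qquad P=\sum_{2\le n\le x^2}\frac{\Lambda_L(n)\omega_x(n)}{n^s\log n}.
$$
Selberg's formula gives
$$
\log L(s)=P+O(|U|+a),\qquad \Big|\frac{L'}L(s)\Big|+\sum_\rho\frac{a/\mathscr L}{|s-\rho|^2}\ll\mathscr L\Big(1+\frac{|U|}a\Big). \tag{6.1}
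$$
See [17, §§14.20–14.21] for $\zeta$. The proof uses only the Euler product, the Hadamard factorization and RH, and applies equally here. We need the first formula only for $L(s,\chi)$.

Subtracting the Hadamard expansions at $s$ and $s'$, we also get
$$
\frac{L'}L(s')\ll\mathscr L\Big(1+\frac{|U|}a\Big)\qquad\text{for }|s'-s|\le\frac a{2\mathscr L}. \tag{6.2}
$$

### 6.2. An eighth moment

**Lemma 6.1.** *Fix $B>0$. Uniformly for complex $\delta_1,\delta_2$ with $|\delta_1|,|\delta_2|\le B/\mathscr L$,*
$$
\int_{T/2}^{3T}\big|L(\tfrac12+it+\delta_1,\chi)\,R(\tfrac12+it+\delta_2)\big|^8dt\ll T .
$$

*Proof.* After translating $t$ and enlarging $B$, we may take $\delta_1$ real. Put $s=\frac12+it$. Let $V\le\mathscr L$ be a large integer, and consider the curve
$$
z(v)=V+|v|^{3/4}+iv\qquad(v\in\mathbb R).
$$
For $j\in\mathbb Z$ put $a_j=\Re z(j)$. Let $P_j$ and $U_j$ be the sums in (6.1) for $L(\cdot,\chi)$ at the point $s+z(j)/\mathscr L$. If $a_j>\mathscr L/2$, set $P_j=U_j=0$ instead. Call $t$ *$V$-good* if
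$$
|U_j|+|P_j-P_0|\le a_j\qquad\text{for all }j .
$$
When $V>\mathscr L/2$, every $t$ is $V$-good.

Suppose that $t$ is $V$-good. Each point $z$ of the curve is within distance $2$ of some $z(j)$, and then
$$
\log|L(s+z/\mathscr L,\chi)|=\Re P_j+O(a_j)=\Re P_0+O(\Re z).
$$
For $a_j\le\mathscr L/2$ this follows from (6.1) and (6.2). For larger $a_j$, the argument of $L$ has real part at least $3/4$, so the left side is $\ll\log(T+|j|)\ll a_j$.

Under GRH, the modulus of the completed $L$-function increases with $|\sigma-\frac12|$ along horizontal lines. Hence $L(s+\delta_1,\chi)\ll e^V|L(s+V/\mathscr L,\chi)|$.

Moving the contour in (4.2) to our curve, we have
$$
R(s+\delta_2)=\frac1{2\pi i}\int\frac{\tilde g(z-\mathscr L\delta_2)\,e^{\theta(z-\mathscr L\delta_2)}}{L^Q(s+z/\mathscr L,\chi)}\,dz .
$$
It follows that, for constants $C_1$ and $C_2$,
$$
L(s+\delta_1,\chi)R(s+\delta_2)\ll\int\exp\big(C_1\Re z-|\Im z|^{7/8}\big)\,|dz|\ll e^{C_2V}. \tag{6.3}
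$$

We next bound the measure of the $t$ that are not $V$-good. Both $U_j$ and $P_j-P_0$ have the form $\sum\epsilon_nn^{-1/2-it}$, summed over prime powers $n\le T^{2/V}$. For $P_j-P_0$ we have $\epsilon_n\ll\min(1,|z(j)|\log n/\mathscr L)$. For both sums, therefore,
$$
\sum_p\frac{|\epsilon_p|^2}p+\sum_p\sum_{k\ge2}\frac{|\epsilon_{p^k}|}{p^{k/2}}\ll\log a_j .
$$
Let $m=\lfloor V/4\rfloor$. The $m$th power of the sum over primes has length at most $\sqrt T$. The mean value theorem for Dirichlet polynomials thus gives
$$
\int_{T/4}^{4T}\Big|\sum_p\frac{\epsilon_p}{p^{1/2+it}}\Big|^{2m}dt\ll T\,m!\Big(\sum_p\frac{|\epsilon_p|^2}p\Big)^m .
$$
By Chebyshev's inequality, the $t$ that are not $V$-good have measure
$$
\ll T\sum_j\Big(\frac{C_3\,m\log a_j}{a_j^2}\Big)^m\ll T\sum_ja_j^{-m/2}\ll TV^{-V/10}.
$$
For each $t$, apply (6.3) with the least permitted $V$ for which $t$ is $V$-good. The lemma follows because $\sum_Ve^{8C_2(V+1)}V^{-V/10}$ converges. ∎

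### 6.3. Proof of Theorem 4

Let $n(t)$ count the $\gamma_\Pi$ with $|\gamma_\Pi+\alpha-t|\le1/\mathscr L$. Apply (6.1) to $L(s,\Pi)$ with $a=4$ and $\Im s=t-\alpha$. This gives $n(t)\ll1+|U|$. By the mean value theorem and the Rankin–Selberg bound,
$$
\int_{T/2}^{3T}n(t)^2\,dt\ll T+\frac T{\mathscr L^2}\sum_{n\le\sqrt T}\frac{|\Lambda_\Pi(n)|^2}n\ll T .
$$

Put $F_\pm(s)=L(s\pm ih,\chi)R(s)$, so that $f(t)^2\le\sum_\pm|F_\pm(\frac12+it)|^4$. Since $|F_\pm|^4$ is subharmonic, its value at a point is at most its mean over the disc of radius $1/\mathscr L$ about that point. Therefore
$$
\sum_{T\le\gamma_\Pi\le2T}f(\gamma_\Pi+\alpha)^2\ll\mathscr L\sum_\pm\ \sup_{|\sigma-\frac12|\le1/\mathscr L}\int_{T/2}^{3T}|F_\pm(\sigma+it)|^4\,n(t)\,dt .
$$
By the Cauchy–Schwarz inequality and Lemma 6.1, this is $\ll T\mathscr L$. ∎
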